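\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof --- }}{\hfill$\Box$\par\medskip}
\newcommand{\finex}{\hfill$\Diamond$}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\W}{\widehat{\mathfrak{S}}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\ket}[1]{|#1\rangle}

\title{\bf Ribbon tableaux and Kazhdan-Lusztig polynomials:\\
a short proof of the Leclerc-Thibon theorem}
\author{Claude}
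\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $q$-Littlewood-Richardson coefficients defined
by ribbon tableaux are parabolic Kazhdan-Lusztig polynomials of affine type $A$.
It rests on one computation with two elements of the affine Hecke algebra,
the finite symmetrizer and the rotation of length zero.
\end{abstract}

\section{Introduction}

Let $\lambda$ and $\mu$ be partitions with at most $r$ parts, and put
$\rho=(r-1,\ldots,1,0)$. A theorem of Lusztig \cite{Lu} expresses the Kostka
number $K_{\lambda,\mu}$ through a Kazhdan-Lusztig polynomial of the extended
affine symmetric group $\W_r$. Leclerc and Thibon \cite{LT} extended this to all
Littlewood-Richardson coefficients. When $\mu$ has empty $n$-core and
$n$-quotient $(\mu^{(0)},\ldots,\mu^{(n-1)})$, their main theorem reads
\[
c^\lambda_{\mu^{(0)},\ldots,\mu^{(n-1)}}(q)=P^-_{\mu+\rho,\,n\lambda+\rho}(q).
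\]
The left-hand side is the coefficient of the Schur function $s_\lambda$ in the
spin generating function of the $n$-ribbon tableaux of shape $\mu$ \cite{LLT}.
The right-hand side is one of Deodhar's parabolic Kazhdan-Lusztig polynomials
\cite{De}, whose coefficients are non-negative by the work of Kashiwara and
Tanisaki \cite{KT}. This note contains a direct proof of the identity, for all
$n$ and $r$.

The difficulty is to show that the operator $V_k$ which adds a horizontal strip
of $k$ ribbons commutes with the bar involution. In \cite{LT} this takes several
steps. Following Varagnolo and Vasserot \cite{VV}, the parabolic module is given
a second basis by means of Bernstein's presentation, and the bar involution is
computed on it. A quotient of the module is identified with the Fock space of
\cite{KMS} through straightening rules, and the canonical bases of the module and
of the quotient are compared. Finally $V_k$ is recognized as a central element
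of the Hecke algebra. Lanini and Ram \cite{LR} proved the underlying tensor
product theorem in all types; they also work with straightening rules, add
Littelmann paths, and take the link with the Hecke algebra from \cite{LRS}.
Bernstein's central elements are likewise the starting point of Grojnowski and
Haiman \cite{GH}, and of Knop's proof of Lusztig's theorem \cite{Kn}.

We use none of these constructions. Let $S$ be the symmetrizer of the finite
Hecke algebra and $\tau$ the rotation of length zero. Both are bar-invariant,
and both act on the standard basis by one-line formulas. A count of inversions
shows that $S\tau^{-k}$ is a scalar multiple of the operator $E_k$ which adds
$k$ ribbons in decreasing order of content (Proposition~\ref{KEY}). So $E_k$
commutes with the bar involution. Since $V_k$ adds the ribbons in the opposite
order, the series $\sum V_kt^k$ is the inverse of $\sum E_k(-t)^k$, and it has
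the same property. The theorem then follows by setting $q=0$. We never need to
know that the $V_k$ commute with each other, and the symmetry of the ribbon
generating functions comes out as a consequence.

Several ingredients are borrowed. The operators adding one ribbon, their ordered
product and its inverse appear in Lam's paper \cite{La}, which builds on
Fomin and Greene \cite{FG}. The concluding reduction to tableaux of spin zero is
that of \cite[Theorem~6.9]{LT}. The choice of $S\tau^{-k}$ is suggested by a
classical fact, which the proof does not use: the Hecke operator of the
minuscule weight $(1^k,0^{r-k})$ corresponds to the elementary symmetric function
$e_k$ under the Satake isomorphism \cite[Chapter~V]{Mcd}. Our contribution is to
evaluate this operator directly on the standard basis, and to observe that this
replaces all the steps listed above.

Sections~\ref{S2} and \ref{S3} set up the two sides of the identity, which is
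stated as Theorem~\ref{MAIN}. Their content is standard. We include proofs,
except for three basic facts of Kazhdan-Lusztig theory listed in
Section~\ref{S22}. The argument proper occupies Section~\ref{S4}.

\section{Affine Hecke algebras and parabolic modules}\label{S2}

\subsection{The length of a weight}

Fix $n,r\ge1$. The group $\W_r=\SG_r\ltimes\Z^r$ acts on weights $a\in\Z^r$ by
permutations of the entries and translations by $n\Z^r$. Extend each weight to
a sequence $(a_j)_{j\in\Z}$ by the rule $a_{j+r}=a_j+n$. The Coxeter generator
$s_i$ $(0\le i<r)$ exchanges $a_j$ and $a_{j+1}$ for all $j\equiv i \pmod r$, and
the generator $\tau$ of length zero acts by $(\tau a)_j=a_{j-1}$. (For $r=1$ the
only generator is $\tau$.) This is the action called $\pi_{-n}$ in \cite{LT}.
In particular
\begin{equation}\label{ROT}
\tau^{-k}a=(a_{k+1},\ldots,a_r,\,a_1+n,\ldots,a_k+n)\qquad(0\le k\le r).
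\end{equation}

Each orbit contains exactly one weight $\nu$ with
$-n<\nu_1\le\cdots\le\nu_r\le0$. Its stabilizer $\SG_\nu$ is a standard
parabolic subgroup of $\SG_r$. For $a$ in this orbit let $w(a)$ be the shortest
element carrying $\nu$ to $a$, so that $\ell(w(a)z)=\ell(w(a))+\ell(z)$ for
$z\in\SG_\nu$. Put $\ell(a)=\ell(w(a))$, and let $\inv(a)$ be the number of
inversions of the finite word $(a_1,\ldots,a_r)$.

\begin{lemma}\label{LEN}
$\ \ell(a)=\inv(a)+\#\{(i,j,m)\mid 1\le i,j\le r,\ m\ge1,\ a_i-a_j>mn\}$.
\end{lemma}

\begin{proof}
The right-hand side counts the pairs of integers $i<j$ with $a_i>a_j$, up to
simultaneous translation by $r$. Hence $\tau$ preserves it, and $s_i$ changes it
by $1$, $0$ or $-1$ according as $a_i$ is less than, equal to or greater than
$a_{i+1}$. It vanishes when the sequence is weakly increasing, that is, when
$a=\tau^k\nu$ for some $k$, and otherwise some $s_i$ lowers it. It is therefore
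the least number of factors $s_i$ needed to pass from $\nu$ to $a$.
\end{proof}

\subsection{Parabolic Kazhdan-Lusztig polynomials}\label{S22}

The Hecke algebra $\HH_r$ has a $\Z[q,q^{-1}]$-basis $T_w$ $(w\in\W_r)$, with
$T_wT_{w'}=T_{ww'}$ when the lengths add, and $(T_i-q^{-1})(T_i+q)=0$ for
$T_i=T_{s_i}$. We write $\tau$ for $T_\tau$. The bar involution is the ring
automorphism given by $\overline q=q^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$;
it fixes $\tau$. We quote the following facts (\cite{KL}; see \cite[\S2]{So} for
this normalization).
\begin{itemize}
\item[(a)] $\overline{T_w}-T_w$ is a linear combination of the $T_x$ with
$\ell(x)<\ell(w)$.
\item[(b)] There is a unique bar-invariant element $C'_w=\sum_xP_{x,w}(q)\,T_x$
with $P_{w,w}=1$ and $P_{x,w}\in q\Z[q]$ for $x\ne w$.
\item[(c)] The symmetrizer $S=\sum_{w\in\SG_r}q^{\binom r2-\ell(w)}\,T_w$ is
bar-invariant, and $ST_i=q^{-1}S$ for $1\le i<r$.
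\end{itemize}

For each $\nu$ as above, induce to $\HH_r$ the character $T_i\mapsto-q$ of the
Hecke algebra of $\SG_\nu$, and call the generator $[\nu]$. Let $\cP$ be the
direct sum of these modules. It has the basis $[a]=T_{w(a)}[\nu]$ $(a\in\Z^r)$
and the involution $\overline{h[\nu]}=\overline h\,[\nu]$. We have
$\tau[a]=[\tau a]$, and for $1\le i<r$
\begin{equation}\label{ACT}
T_i[a]=[s_ia]\quad\mbox{if }a_i<a_{i+1},\qquad\qquad
T_i[a]=-q\,[a]\quad\mbox{if }a_i=a_{i+1}.
\end{equation}
Indeed, in the first case $\ell(s_ia)=\ell(a)+1$ by Lemma~\ref{LEN}, and in the
second case $s_iw(a)=w(a)z$ for some $z\in\SG_\nu$, necessarily of length $1$.
As $T_{w(b)z}[\nu]=(-q)^{\ell(z)}[b]$ for $z\in\SG_\nu$, fact (a) gives
\begin{equation}\label{TRI}
\overline{[a]}\in[a]+\sum_{\ell(b)<\ell(a)}\Z[q,q^{-1}]\,[b].
\end{equation}
Let $\cL=\bigoplus_a\Z[q]\,[a]$.

\begin{lemma}\label{UNI}
A bar-invariant element of $q\cL$ is zero.
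\end{lemma}

\begin{proof}
Otherwise take a term $f[a]\neq0$ of it with $\ell(a)$ maximal. By (\ref{TRI}),
$\overline f=f$, which is impossible for a non-zero $f\in q\Z[q]$.
\end{proof}

The {\em parabolic Kazhdan-Lusztig polynomials} are the coefficients of the
bar-invariant vector
\[
C_a=\sum_bP^-_{b,a}(q)\,[b]\qquad\mbox{such that}\qquad C_a\equiv[a]\bmod q\cL .
\]
This vector is unique by Lemma~\ref{UNI}, and $C'_{w(a)}[\nu]$ has the required
properties by (b). Expanding it we obtain Deodhar's formula \cite{De}: for $a,b$
in the orbit of $\nu$,
\begin{equation}\label{DEO}
P^-_{b,a}(q)=\sum_{z\in\SG_\nu}(-q)^{\ell(z)}P_{w(b)z,\,w(a)}(q).
\end{equation}
These are the polynomials $P^-_{b,a}$ of \cite[\S2.4]{LT}. The substitution
$q\mapsto-q^{-1}$ preserves the relations of $\HH_r$, and turns $\cP$ and $C_a$
into the module and the basis $C^-_a=\sum_bP^-_{b,a}(-q^{-1})\,b$ used there.

\section{Ribbon tableaux and $q$-Littlewood-Richardson coefficients}\label{S3}

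\subsection{Horizontal ribbon strips}

Rows of diagrams are numbered upwards, and the cell in row $i$ and column $j$ has
content $j-i$. An {\em $n$-ribbon} is a connected skew diagram of $n$ cells with
no $2\times2$ square. Its {\em origin} is its cell of largest content, and its
{\em spin} is its number of rows minus one. A {\em horizontal strip} of weight
$k$ is a tiling of a skew diagram $\mu/\kappa$ by $k$ $n$-ribbons, each having
its origin at the bottom of a column of $\mu/\kappa$.

\begin{lemma}\label{STRIP}
A tiling of $\mu/\kappa$ by $n$-ribbons is a horizontal strip if and only if its
ribbons can be added to $\kappa$ one at a time, with origins of strictly
increasing content, so as to give a partition at each step.
\end{lemma}

\begin{proof}
Suppose that they can. The cell under an origin has larger content than all the
cells added up to that step. So it lies in $\kappa$ or under the first row.

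Conversely, the origins in a horizontal strip have distinct contents, because the
contents of the bottom cells of the columns increase from left to right. Let
$R,R'$ be two of the ribbons, with origins of contents $c<c'$. We must show that
no cell of $R'$ is the left or lower neighbour of a cell of $R$. This is clear
unless $R'$ has a cell of content $c+1$, so assume that it has. Prolong $R$ by
the cell under its origin, and let $y(d)$, $y'(d)$ be the rows of the cells of
content $d$ in the prolonged $R$ and in $R'$. The new cell lies in $\kappa$ or
under the first row, so $y'(c+1)>y(c+1)$. Each of $y,y'$ drops by $0$ or $1$ when
$d$ increases by $1$, and they are never equal. Hence $y'>y$ wherever both are
defined. Now take a cell of $R$, of content $d\le c$. If its left neighbour were
in $R'$ we would have $y'(d)\le y'(d-1)=y(d)$, and if its lower neighbour were in
$R'$ we would have $y'(d+1)=y(d)-1\le y(d+1)$.
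\end{proof}

We identify a strictly decreasing weight, such as $\mu+\rho$, with the set of its
entries. For partitions with at most $r$ parts, the usual abacus rule
\cite[\S2.7]{JK} is as follows.
\begin{quote}
$(*)$ \ Adding an $n$-ribbon to $\kappa$ amounts to replacing an element $b$ of
$\kappa+\rho$ by $b+n\notin\kappa+\rho$. The origin has content $b+n-r$, and the
spin is the number of elements of $\kappa+\rho$ strictly between $b$ and $b+n$.
\end{quote}
Indeed, a skew diagram $\mu/\kappa$ occupying rows $i,\ldots,j$ is a ribbon
exactly when $\mu_{p+1}=\kappa_p+1$ for $i\le p<j$. This says that $\mu+\rho$
comes from $\kappa+\rho$ by deleting the $j$th entry and inserting $\mu_i+r-i$ in
position $i$.

Thus a horizontal strip is a sequence of moves $b_j\to b_j+n$ with
$b_1<\cdots<b_k$. It is determined by its shape, since
$(t^n-1)\sum_jt^{b_j}=\sum_{a\in\mu+\rho}t^a-\sum_{a\in\kappa+\rho}t^a$.

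\subsection{The spin generating function}

An {\em $n$-ribbon tableau} of shape $\mu$ and weight
$\alpha=(\alpha_1,\ldots,\alpha_m)$ is a chain of partitions from $\emptyset$ to
$\mu$ whose $i$th step is a horizontal strip of weight $\alpha_i$. Its spin is
the total spin of its ribbons. Let $L_{\mu,\alpha}(q)=\sum q^{\spin(T)}$, summed
over these tableaux $T$. The generating function of \cite{LLT}, normalized as in
\cite{LT}, is
\[
G_\mu(q;x)=\sum_\alpha L_{\mu,\alpha}(q)\,x^\alpha .
\]

For $0\le j<n$ let $r_j$ be the number of entries of $\mu+\rho$ congruent to
$j+r$ modulo $n$. Dividing these entries by $n$ and rounding down gives
$\mu^{(j)}+(r_j-1,\ldots,1,0)$ for a partition $\mu^{(j)}$, and
$(\mu^{(0)},\ldots,\mu^{(n-1)})$ is the {\em $n$-quotient} of $\mu$. One says
that $\mu$ has {\em empty $n$-core} if $\mu+\rho\in\W_r\,\rho$. In this case
$c^\lambda_{\mu^{(0)},\ldots,\mu^{(n-1)}}(q)$ denotes the coefficient of
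$s_\lambda$ in $G_\mu$. The existence of a Schur expansion is part of the
following statement, which is \cite[Theorem~4.2]{LT}.

\begin{theorem}[Leclerc, Thibon]\label{MAIN}
For all $n,r\ge1$ and every partition $\mu$ with at most $r$ parts,
\begin{equation}\label{EQMAIN}
G_\mu(q;x)=\sum_\lambda P^-_{\mu+\rho,\,n\lambda+\rho}(q)\,s_\lambda(x),
\end{equation}
where $\lambda$ runs over the partitions with at most $r$ parts. Hence, if $\mu$
has empty $n$-core and $\nu$ represents the orbit of $\rho$,
\[
c^\lambda_{\mu^{(0)},\ldots,\mu^{(n-1)}}(q)=P^-_{\mu+\rho,\,n\lambda+\rho}(q)
=\sum_{z\in\SG_\nu}(-q)^{\ell(z)}P_{w(\mu+\rho)z,\,w(n\lambda+\rho)}(q).
\]
\end{theorem}

\begin{remark}{\rm
The preprint version of \cite{LT} prints $(-1)^{\ell(z)}$ in the last sum. In the
normalization used there and here the factor is $(-q)^{\ell(z)}$, as in
(\ref{DEO}) and in \cite[\S2.4]{LT}.\finex}
\end{remark}

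\section{Ribbon operators and the bar involution}\label{S4}

\subsection{The image of the symmetrizer}

For a set $A$ of $r$ integers put
\begin{equation}\label{KET}
\ket A=\sum_aq^{\binom r2-\inv(a)}\,[a],
\end{equation}
where $a$ runs over the orderings of $A$. The decreasing ordering has coefficient
$1$, and all the other terms lie in $q\cL$.

\begin{lemma}\label{SYM}
If $a$ is an ordering of an $r$-element set $A$, then $S[a]=q^{-\inv(a)}\ket A$.
If $a$ has two equal entries, then $S[a]=0$.
\end{lemma}

\begin{proof}
Let $a^+$ be the weakly increasing rearrangement of $a$. By (\ref{ACT}), $[a]$ is
obtained from $[a^+]$ by applying $\inv(a)$ generators $T_i$ with $1\le i<r$. So
$S[a]=q^{-\inv(a)}S[a^+]$ by (c). If the entries are distinct then
$T_w[a^+]=[wa^+]$ and $\inv(wa^+)=\ell(w)$ for $w\in\SG_r$, whence
$S[a^+]=\ket A$. If $a^+_i=a^+_{i+1}$ then $q^{-1}S[a^+]=ST_i[a^+]=-qS[a^+]$,
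whence $S[a^+]=0$.
\end{proof}

The vectors $\ket A$ therefore form a basis of $\cF=S\cP$, and $\cF$ is stable
under the bar involution because $\overline S=S$.

\begin{lemma}\label{VAC}
The vector $\ket\rho$ is bar-invariant.
\end{lemma}

\begin{proof}
Let $\delta=(0,1,\ldots,r-1)$, so that $\ket\rho=S[\delta]$. If $b$ has distinct
entries then $b^+_i-b^+_j\ge i-j=\delta_i-\delta_j$ for $i>j$, and
Lemma~\ref{LEN} gives $\ell(b)\ge\ell(b^+)\ge\ell(\delta)$. Thus $S$ kills every
$[b]$ with $\ell(b)<\ell(\delta)$, and (\ref{TRI}) yields
$\overline{S[\delta]}=S\,\overline{[\delta]}=S[\delta]$.
\end{proof}

\subsection{Action of $S\tau^{-k}$ on $\cF$}

As in \cite{La}, define linear operators $u_b$ $(b\in\Z)$ on $\cF$ by
\[
u_b\ket A=q^{\#\{d\in A\,\mid\,b<d<b+n\}}\,\ket{(A\setminus\{b\})\cup\{b+n\}}
\qquad\mbox{if }b\in A,\ b+n\notin A,
\]
and $u_b\ket A=0$ otherwise. Clearly $u_b^2=0$. Put $V_0=E_0=1$ and
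\[
V_k=\sum_{b_1<\cdots<b_k}u_{b_k}\cdots u_{b_1},\qquad\qquad
E_k=\sum_{b_1<\cdots<b_k}u_{b_1}\cdots u_{b_k}.
\]
Only finitely many monomials of a given degree act non-trivially on a given
$\ket A$. By Lemma~\ref{STRIP} and $(*)$, $V_k$ adds a horizontal strip of
weight $k$ in all possible ways, with coefficient $q^{\spin}$. Consequently
\begin{equation}\label{TAB}
V_{\alpha_m}\cdots V_{\alpha_1}\ket\rho=\sum_\mu L_{\mu,\alpha}(q)\,\ket{\mu+\rho}.
\end{equation}
Here and below, partitions have at most $r$ parts.

Let $[k]!=\sum_{\sigma\in\SG_k}q^{\binom k2-2\inv(\sigma)}$. This Laurent
polynomial is non-zero, and it is bar-invariant because reversing $\sigma$
changes the sign of the exponent.

\begin{proposition}\label{KEY}
On $\cF$ we have $S\tau^{-k}=[k]!\,[r-k]!\,E_k$ for $0\le k\le r$, and $E_k=0$
for $k>r$.
\end{proposition}

\begin{proof}
In $u_{b_1}\cdots u_{b_k}\ket A$ the moves are made from the largest $b_j$
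downwards. No element moves twice, so we may assume that $B=\{b_1,\ldots,b_k\}$
is contained in $A$. When $b\in B$ moves, the larger elements of $B$ are already
beyond $b+n$. Hence only the elements of $D=A\setminus B$ can block $b$ or be
jumped over, and
\begin{equation}\label{EK}
E_k\ket A=\sum_{B\subset A,\ |B|=k}
q^{\#\{(b,d)\in B\times D\,\mid\,b<d<b+n\}}\,\ket{D\cup(B+n)},
\end{equation}
where the terms in which $D$ meets $B+n$ are omitted. In particular $E_k=0$ for
$k>r$.

Now write each ordering of $A$ as $(\mathbf b,\mathbf d)$, where $\mathbf b$ is
an ordering of a $k$-element subset $B$ and $\mathbf d$ is an ordering of
$D=A\setminus B$. By (\ref{ROT}), (\ref{KET}) and Lemma~\ref{SYM},
\[
S\tau^{-k}\ket A=\sum_{(\mathbf b,\mathbf d)}
q^{\binom r2-\inv(\mathbf b,\mathbf d)-\inv(\mathbf d,\mathbf b+n)}\,
\ket{D\cup(B+n)},
\]
with the same terms omitted. Split the exponent into the contributions of the
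$\binom r2$ pairs of elements of $A$. The pairs within $B$ give
$\binom k2-2\inv(\mathbf b)$, and those within $D$ give
$\binom{r-k}2-2\inv(\mathbf d)$. A pair $(b,d)\in B\times D$ is an inversion of
the first word if $d<b$, and of the second if $d>b+n$. It thus gives $1$ if
$b<d<b+n$, and $0$ otherwise. Summing over $\mathbf b$ and $\mathbf d$ for each
$B$, we get $[k]!\,[r-k]!$ times (\ref{EK}).
\end{proof}

\begin{corollary}\label{BAR}
The operators $V_k$ commute with the bar involution of $\cF$.
\end{corollary}

\begin{proof}
The $E_k$ do, by Proposition~\ref{KEY}, since $S$, $\tau$ and the factorials are
bar-invariant and $\cF$ is free. Next, $(1-tu_b)(1+tu_b)=1$, so for every $M$
\[
(1-tu_{-M})\cdots(1-tu_M)\cdot(1+tu_M)\cdots(1+tu_{-M})=1 .
\]
Apply the coefficient of $t^k$ to $\ket A$, with $M$ large. This gives
$V_k=\sum_{j=1}^k(-1)^{j-1}E_jV_{k-j}$ for $k\ge1$, and we conclude by induction.
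\end{proof}

\subsection{Proof of Theorem~\ref{MAIN}}

The vector (\ref{TAB}) is bar-invariant by Lemma~\ref{VAC} and
Corollary~\ref{BAR}. It lies in $\cL$, and modulo $q\cL$ only the tableaux of
spin zero contribute to it. In such a tableau every ribbon is a row of $n$ cells,
so the shape has the form $n\lambda$. Shrinking each ribbon to a single cell is a
bijection onto the semistandard Young tableaux of shape $\lambda$ and weight
$\alpha$, whose number is $K_{\lambda,\alpha}$. Thus (\ref{TAB}) is congruent to
$\sum_\lambda K_{\lambda,\alpha}\,[n\lambda+\rho]$ modulo $q\cL$, and
Lemma~\ref{UNI} gives
\begin{equation}\label{KOSTKA}
V_{\alpha_m}\cdots V_{\alpha_1}\ket\rho
=\sum_\lambda K_{\lambda,\alpha}\,C_{n\lambda+\rho}.
\end{equation}
The coefficient of $[\mu+\rho]$ in this identity reads
\[
L_{\mu,\alpha}(q)=\sum_\lambda K_{\lambda,\alpha}\,P^-_{\mu+\rho,\,n\lambda+\rho}(q).
\]
Multiply by $x^\alpha$ and sum over $\alpha$. Since
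$s_\lambda=\sum_\alpha K_{\lambda,\alpha}\,x^\alpha$, the result is
(\ref{EQMAIN}). The expression through ordinary Kazhdan-Lusztig polynomials is
(\ref{DEO}).\hfill$\Box$

\begin{example}{\rm
For $n=2$ and $r=3$, writing sets as words, one finds
\begin{align*}
V_2\ket{210}&=\ket{610}+q\ket{520}+q^2\ket{430},\\
V_1V_1\ket{210}&=\ket{610}+q\ket{520}+(1+q^2)\ket{430}+q\ket{421}.
\end{align*}
By (\ref{KOSTKA}) these vectors are $C_{(6,1,0)}$ and $C_{(6,1,0)}+C_{(4,3,0)}$.
Hence $C_{(4,3,0)}=\ket{430}+q\ket{421}$, and the coefficients of $\ket{430}$
give $G_{(2,2)}=q^2s_{(2)}+s_{(1,1)}$.\finex}
\end{example}

\subsection{The value at $q=1$}

The unquantized statement of \cite{LT} follows, by the classical factorization
of ribbon tableaux along the $n$-quotient \cite{SW,LLT}.

\begin{corollary}
If $\mu$ has empty $n$-core, then $P^-_{\mu+\rho,\,n\lambda+\rho}(1)$ is the
coefficient of $s_\lambda$ in $s_{\mu^{(0)}}\cdots s_{\mu^{(n-1)}}$.
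\end{corollary}

\begin{proof}
At $q=1$ the operator $u_b$ involves only the elements of $A$ congruent to $b$
modulo $n$, and operators attached to different classes commute. So
$\sum_kV_kt^k$ is a product of $n$ series, one for each class. Each of them is
the series of the case $n=1$, and adds ordinary horizontal strips to one
component of the $n$-quotient. Therefore (\ref{TAB}) gives
$G_\mu(1;x)=s_{\mu^{(0)}}\cdots s_{\mu^{(n-1)}}$, and we apply (\ref{EQMAIN}).
\end{proof}

\end{document}
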